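\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\F{\mathbb{F}}
\DeclareMathOperator\wt{wt}
\newcommand\scan{\textnormal{\textsc{Scan}}\xspace}
\newcommand\yes{\textnormal{\textsc{yes}}\xspace}
\newcommand\no{\textnormal{\textsc{no}}\xspace}

\begin{document}

\title{Yes and No in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A seeker must find a hidden one-dimensional subspace of $\F_q^n$ by asking
which subspaces contain it. H\'eger, Patk\'os, and Tak\'ats showed that the
number of adaptive questions needed lies between about $n\log_2 q$ and
$(q-1)(n-1)+1$. We show that their upper bound is exact for all $n$ and $q$.
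More is true: one simple strategy maximizes, for all $d$ at once, the number
of secrets found with at most $d$ negative answers. This determines the
randomized complexity up to an additive $O(n/\log q)$. The same argument
identifies the best way to open $n$ locks with a ring of unlabeled keys.
\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

``It was a Game called Yes and No,'' Charles Dickens~\cite{Dickens} tells us,
``where Scrooge's nephew had to think of something, and the rest must find out
what.'' If the guests may ask anything, they should halve the possibilities
each time. We look at a version in which geometry limits their questions, and
in which the answer \no is much less helpful than the answer \yes.

Let $q$ be a prime power and let $n\ge2$. A \emph{point} is a one-dimensional
subspace of $\F_q^n$. There are
\[
  N=1+q+\cdots+q^{n-1}
\]
points, and together they form a projective space. A hider picks one of them.
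The seeker repeatedly names a subspace of $\F_q^n$, of any dimension, and is
told whether it contains the secret point. Each question may depend on the
earlier answers. We call the answer \yes a \emph{hit} and the answer \no a
\emph{miss}.

H\'eger, Patk\'os, and Tak\'ats~\cite{HPT} introduced this game as the
$q$-analog of the basic problem of combinatorial search. Writing $A(n,q)$ for
the number of questions needed in the worst case, they proved that
\[
  \log_2 N\le A(n,q)\le (q-1)(n-1)+1.
\]
They showed that the upper bound is exact when $q=2$ and when $n=3$. In higher
dimensions they left a gap, whose ends differ by a factor of about
$q/\log_2 q$.

Which end is right? Can a seeker who tosses coins do better? How many secrets
can be found with only a few misses? Section~\ref{sec:scan} describes a
strategy called \scan, and Section~\ref{sec:digits} introduces a family of
numbers that count digit sums. In Section~\ref{sec:performance} we see that
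these numbers record the misses of \scan. In Section~\ref{sec:proof} we prove
that, for every $d$, no strategy finds more secrets than \scan does with at
most $d$ misses. It follows that
\[
  A(n,q)=(q-1)(n-1)+1
\]
for all $n$ and $q$, and that for large $q$ randomization saves a factor of
two and essentially no more.

The proof adapts the triangular system of polynomials that Kutin, Smithline,
and Vatter~\cite{KSV} attach to the histories of a permutation-guessing game,
and combines it with a dimension count from coding theory~\cite{Sorensen}. The
worst-case formula is also closely tied to a classical theorem on blocking
sets, as we explain in Section~\ref{sec:blocking}. Section~\ref{sec:keys}
treats a puzzle about locks and keys, and Section~\ref{sec:open} lists what we
do not know.

\section{Scanning.}
\label{sec:scan}

A \emph{deterministic strategy} is a rule that looks at the answers so far and
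either names the next subspace or stops and announces a point. It \emph{finds}
a point $v$ if, when $v$ is the secret, it stops and announces $v$. It is
\emph{correct} if it finds every point. A \emph{randomized strategy} is a
probability distribution on deterministic ones, and it is correct if it is
almost surely a correct deterministic strategy.

We identify each point with its unique spanning vector whose first nonzero
coordinate is~$1$. Throughout, we put
\[
  D=(q-1)(n-1)+1.
\]

\subsection{A uniform secret is the hardest.}
\label{sec:uniform}

The group $\mathrm{GL}_n(\F_q)$ acts transitively on points and takes
subspaces to subspaces. Before play begins, the seeker may draw a uniformly
random element $g$ of this group, and then replace every question $U$ by $gU$
and every announcement $u$ by $gu$. Since $v$ lies in $gU$ exactly when
$g^{-1}v$ lies in $U$, the underlying strategy now plays against the uniformly
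random point $g^{-1}v$. So any guarantee that holds on average over all points
can be made to hold for each fixed point.

\subsection{Small spaces.}
\label{sec:small}

When $n=2$, there are $q+1$ points, and the only informative questions name a
single point. The seeker tries them one after another and need not ask about
the last. This takes $q$ questions in the worst case, and for each
$k=0,1,\dots,q$ exactly one point costs $k$ misses.

For $n=3$ and $q=2$, we may ask in turn whether $x_1=0$, whether $x_2=0$, and,
if necessary, whether $x_3=0$. Table~\ref{tab:fano} shows the result. The
numbers of points that cost $0$, $1$, $2$, and $3$ misses are $1$, $2$, $3$,
and $1$.

\begin{table}[ht]
\begin{tabular}{c|ccccccc}
secret & $001$ & $010$ & $011$ & $100$ & $101$ & $110$ & $111$\\ \hline
answers & YY & YNY & YNN & NYY & NYN & NNY & NNN\\
misses & $0$ & $1$ & $2$ & $1$ & $2$ & $2$ & $3$
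\end{tabular}
\medskip
\caption{Searching the seven-point plane.}
\label{tab:fano}
\end{table}

\subsection{The strategy in general.}

The plan is to locate the first nonzero coordinate and then compare each later
coordinate with it. This is a sequential form of the two-round algorithm
in~\cite{HPT}, arranged to skip questions whose answers are already known.
Fix an enumeration $c_0,c_1,\dots,c_{q-1}$ of $\F_q$.

\begin{definition}[\scan]
Ask about the hyperplanes $x_1=0$, $x_2=0$, \dots, $x_{n-1}=0$ in this order,
stopping at the first miss. If there is no miss, announce $(0,\dots,0,1)$.
Otherwise, suppose that the miss was on $x_j=0$. For each $i=j+1,\dots,n$, ask
about the hyperplanes
\[
  x_i=c_0x_j,\qquad x_i=c_1x_j,\qquad\dots,\qquad x_i=c_{q-2}x_j
\]
in this order, stopping at the first hit. If there is no hit, conclude that
$x_i=c_{q-1}x_j$. Announce the point determined by these equations.
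\end{definition}

\section{Digit sums.}
\label{sec:digits}

The cost of a point under \scan depends on how far down the list
$c_0,\dots,c_{q-1}$ its coordinates appear.

\begin{definition}
Write a point as $v=(0,\dots,0,1,c_{a_{j+1}},\dots,c_{a_n})$, with the leading
$1$ in position~$j$. Its \emph{weight} is
\[
  \wt(v)=\begin{cases}
    1+a_{j+1}+\cdots+a_n & \text{if $j<n$,}\\
    0 & \text{if $j=n$.}
  \end{cases}
\]
Let $B(n,k)$ be the number of points of weight $k$.
\end{definition}

Grouping the points by the number $m=n-j$ of digits gives
\begin{equation}
\label{eq:gf}
  \sum_k B(n,k)z^k=1+z\sum_{m=1}^{n-1}(1+z+\cdots+z^{q-1})^m.
\end{equation}
Thus the largest weight is $D$, and $B(n,D)=1$. Table~\ref{tab:B} gives some
values.

\begin{table}[ht]
\begin{tabular}{c|cccccccc}
$n\backslash k$ & $0$&$1$&$2$&$3$&$4$&$5$&$6$&$7$\\ \hline
$2$ & $1$&$1$&$1$&$1$\\
$3$ & $1$&$2$&$3$&$4$&$2$&$1$\\
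$4$ & $1$&$3$&$6$&$10$&$9$&$7$&$3$&$1$
\end{tabular}
\medskip
\caption{The numbers $B(n,k)$ for $q=3$.}
\label{tab:B}
\end{table}

The rows are not quite symmetric, but their means are very close to $D/2$.

\begin{proposition}
\label{prop:mean}
The average weight of a point is
\[
  \mu=\frac D2+\frac{n-2}{2N}.
\]
\end{proposition}

\begin{proof}
For $1\le m\le n-1$, the $q^m$ points with $m$ digits have average weight
$1+m(q-1)/2$. The sum of all weights is therefore
\[
  (N-1)+\frac12\sum_{m=1}^{n-1}m(q^{m+1}-q^m)
  =(N-1)+\frac{(n-1)q^n-(N-1)}{2}.
\]
Substituting $q^n=(q-1)N+1$ turns this into $(ND+n-2)/2$.
\end{proof}

We will also need to count monomials. The \emph{leading variable} of a
nonconstant monomial in $x_1,\dots,x_n$ is the variable of smallest index that
occurs in it. Call the monomial \emph{reduced} if every other variable has
exponent at most $q-1$. The monomial $1$ also counts as reduced.

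\begin{proposition}
\label{prop:count}
For every $d\ge0$, there are exactly $\sum_{k=0}^d B(n,k)$ reduced monomials
of degree~$d$.
\end{proposition}

\begin{proof}
For $d=0$ both counts are $1$. For $d\ge1$, a reduced monomial of degree $d$
with leading variable $x_j$ is determined by the exponents
$a_{j+1},\dots,a_n\in\{0,\dots,q-1\}$ of the later variables. The only
restriction is that their sum be at most $d-1$. Associate with this monomial
the point $(0,\dots,0,1,c_{a_{j+1}},\dots,c_{a_n})$. This is a bijection onto
the points of weight at most $d$.
\end{proof}

\section{Counting the misses.}
\label{sec:performance}

The numbers of the last section describe \scan exactly.

\begin{theorem}
\label{thm:scan}
The strategy \scan is correct, asks at most $D$ questions, and finds exactly
$B(n,k)$ points with exactly $k$ misses.
\end{theorem}

The theorem follows from a statement about each individual secret.

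\begin{lemma}
\label{lem:one}
Against the secret $v$, the strategy \scan has exactly $\wt(v)$ misses and at
most $n-1$ hits. It announces $v$ after at most $D$ questions.
\end{lemma}

\begin{proof}
If $v=(0,\dots,0,1)$, then \scan has $n-1\le D$ hits and no misses, and it
announces~$v$. Otherwise, let $v=(0,\dots,0,1,c_{a_{j+1}},\dots,c_{a_n})$ with
$j<n$. Locating $j$ takes $j-1$ hits and one miss. For each $i>j$, the
strategy then has $a_i$ misses, followed by a hit if $a_i<q-1$. In either case
it learns $v_i$ within $q-1$ questions. Adding up gives $\wt(v)$ misses and at
most $(j-1)+(n-j)$ hits. The number of questions is at most $j+(n-j)(q-1)$,
which is largest when $j=1$, where it equals $D$.
\end{proof}

Together with Proposition~\ref{prop:mean}, the lemma gives the average cost.

\begin{corollary}
\label{cor:scan}
Against a uniformly random point, \scan has $\mu$ misses on average and asks
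at most $\mu+n-1$ questions on average.
\end{corollary}

\section{Proof of optimality.}
\label{sec:proof}

Although \scan asks only about hyperplanes involving one or two coordinates,
no other choice of subspaces gives a better distribution of misses.

\begin{theorem}
\label{thm:opt}
For every $d\ge0$, a deterministic strategy finds at most
$\sum_{k=0}^d B(n,k)$ points with at most $d$ misses.
\end{theorem}

The strategy here need not be correct. It may abandon some secrets in the hope
of finding others more cheaply. We draw three consequences before giving the
proof. The first closes the gap in~\cite{HPT}.

\begin{theorem}
\label{thm:worst}
For every prime power $q$ and every $n\ge2$, we have $A(n,q)=(q-1)(n-1)+1$.
\end{theorem}

\begin{proof}[Proof (assuming Theorem~\ref{thm:opt})]
Theorem~\ref{thm:scan} gives $A(n,q)\le D$. Since $B(n,D)=1$, taking $d=D-1$
in Theorem~\ref{thm:opt} shows that a strategy finds at most $N-1$ points with
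fewer than $D$ misses. A correct strategy must therefore miss at least $D$
times against some point.
\end{proof}

\begin{theorem}
\label{thm:random}
Let the secret be uniformly random. For every $d\ge0$, a randomized strategy
finds it with at most $d$ misses with probability at most
$\frac1N\sum_{k=0}^d B(n,k)$. Every correct randomized strategy has at least
$\mu$ misses in expectation. The strategy \scan attains all these bounds.
\end{theorem}

\begin{proof}[Proof (assuming Theorem~\ref{thm:opt})]
Average the bound of Theorem~\ref{thm:opt} over the deterministic strategies
that make up the randomized one. Theorem~\ref{thm:scan} gives equality for
\scan. So if $Z$ and $Z^*$ count the misses of a correct strategy and of
\scan, then $\Pr(Z>d)\ge\Pr(Z^*>d)$ for all $d\ge0$. Adding these inequalities
gives $\mathbb{E}Z\ge\mathbb{E}Z^*=\mu$.
\end{proof}

To account for hits as well, let $R(n,q)$ be the least possible value, over
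correct randomized strategies, of the expected number of questions against the
worst secret.

\begin{corollary}
\label{cor:total}
For $q\ge3$,
\[
  \mu+n-1-\frac{n}{2\ln q}\le R(n,q)\le\mu+n-1.
\]
In particular, $R(n,q)/A(n,q)\to1/2$ as $q\to\infty$, uniformly in $n$.
\end{corollary}

\begin{proof}
The upper bound follows from Corollary~\ref{cor:scan} and
Section~\ref{sec:uniform}. For the lower bound it is enough to consider a
correct deterministic strategy and a uniform secret. Let $y(v)$ and $z(v)$ be
the numbers of hits and misses against $v$, with averages $\bar y$ and
$\bar z$.

Imagine answering each question at random, saying \yes with probability $1/q$.
The answer sequences belonging to different points are mutually exclusive
events, so
\[
  \sum_v q^{-y(v)}(1-1/q)^{z(v)}\le1.
\]
Divide by $N$, take logarithms, and use concavity to obtain
\[
  (n-1)\ln q\le\ln N\le\bar y\ln q+\bar z\ln\frac q{q-1}
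  \le\bar y\ln q+\frac{\bar z}{q-1}.
\]
Hence
\[
  \bar y+\bar z\ge n-1+\Bigl(1-\frac1{(q-1)\ln q}\Bigr)\bar z.
\]
The coefficient of $\bar z$ is positive for $q\ge3$, so by
Theorem~\ref{thm:random} we may replace $\bar z$ with $\mu$. Finally,
$\mu\le(D+1)/2\le(q-1)n/2$, which gives the stated bound. The limit follows
because $\mu=D/2+O(1)$ and $n/D=O(1/q)$.
\end{proof}

\subsection*{Transcripts.}

The first half of the proof of Theorem~\ref{thm:opt} works for any set of
secrets, and we will use it again in Section~\ref{sec:keys}. So let $\F$ be
any field, and let $X$ be a finite set of nonzero vectors in $\F^n$. The
secret is now an element of $X$, and the questions are subspaces of $\F^n$.

Fix a deterministic strategy and an integer $d\ge0$. Let $S$ be the set of
elements of $X$ that the strategy finds with at most $d$ misses. The
\emph{transcript} of $v\in S$ is the sequence of answers given when $v$ is the
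secret. If $u\ne v$ lie in $S$, then the transcript of $u$ is not an initial
segment of that of $v$, because the strategy stops and announces $u$ as soon
as it has heard the transcript of $u$. So there is a first place where the two
transcripts differ. We order $S$ lexicographically by transcripts, with \yes
before \no.

\subsection*{From transcripts to forms.}

Let $V_d(X)$ be the space of functions $X\to\F$ given by homogeneous
polynomials of degree $d$. To each $v\in S$ we attach such a polynomial.
Suppose that the misses against $v$ are on the subspaces $U_1,\dots,U_s$,
where $s\le d$. Since $v\notin U_i$, there is a linear form $\ell_i$ that
vanishes on $U_i$ but not at $v$. Choose one more linear form $\ell_0$ with
$\ell_0(v)\ne0$, and put
\[
  P_v=\ell_0^{\,d-s}\,\ell_1\ell_2\cdots\ell_s.
\]
All these choices may depend on $v$. This freedom is what lets us treat
subspaces of every dimension.

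For example, take $d=2$ in Table~\ref{tab:fano}. The set $S$ consists of the
first six points, in the order shown, and we can choose
\[
\begin{array}{c|cccccc}
  v & 001 & 010 & 011 & 100 & 101 & 110\\ \hline
  P_v & x_3^2 & x_2^2 & x_2x_3 & x_1^2 & x_1x_3 & x_1x_2
\end{array}
\]
Each form is nonzero at its own point and vanishes at all points to its left.
The same happens in general, by the triangularity argument of~\cite{KSV}.
There the number of rounds bounds the degree in each variable. Here the number
of misses bounds the total degree.

\begin{proposition}
\label{prop:indep}
The forms $P_v$ with $v\in S$ define linearly independent functions on $X$.
Hence $|S|\le\dim V_d(X)$.
\end{proposition}

\begin{proof}
No factor of $P_v$ vanishes at $v$, so $P_v(v)\ne0$. Now suppose that $u\in S$
comes before~$v$. Their transcripts agree until some question, to which $u$
gives a hit and $v$ gives a miss. Because the strategy is deterministic, this
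question is the same subspace $U$ in both games. One factor of $P_v$ vanishes
on $U$, and $u\in U$, so $P_v(u)=0$. Thus the matrix $(P_v(u))_{v,u\in S}$ is
triangular and has no zero on its diagonal. Its rows are therefore
independent.
\end{proof}

\subsection*{The space of forms.}

We return to our game, where $\F=\F_q$ and $X$ consists of the $N$ vectors
whose first nonzero coordinate is $1$. The space $V_d(X)$ is then the
\emph{projective Reed--Muller code} of degree $d$, studied by
Lachaud~\cite{Lachaud} and by S{\o}rensen~\cite{Sorensen}, who computed its
dimension. We need only an upper bound, and we include the standard proof.

\begin{proposition}
\label{prop:span}
The reduced monomials of degree $d$ span $V_d(X)$.
\end{proposition}

\begin{proof}
Take a monomial of degree $d$ that is not reduced. If $x_j$ is its leading
variable, then it is divisible by $x_jx_i^q$ for some $i>j$. On $\F_q^n$, both
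$x_jx_i^q$ and $x_j^qx_i$ agree with $x_jx_i$. So we may replace the first of
these factors by the second without changing the function, the degree, or the
leading variable. The sum of the exponents of the other variables drops by
$q-1$. After finitely many such steps, the monomial is reduced.
\end{proof}

Propositions~\ref{prop:indep}, \ref{prop:span}, and~\ref{prop:count} now give
\[
  |S|\le\dim V_d(X)\le\sum_{k=0}^d B(n,k).
\]
This proves Theorem~\ref{thm:opt}, and with it Theorems~\ref{thm:worst}
and~\ref{thm:random} and Corollary~\ref{cor:total}.

\section{Connections with blocking sets.}
\label{sec:blocking}

H\'eger, Patk\'os, and Tak\'ats~\cite{HT}\ obtained $A(3,q)=2q-1$ from a
theorem of Blokhuis and Brouwer~\cite{BB} on tangents to blocking sets in the
plane. An older theorem on blocking sets is available in every dimension.
Jamison~\cite{Jamison} and Brouwer and Schrijver~\cite{BS} proved that if a
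family of affine hyperplanes covers all points of $\F_q^m$ but one, and avoids
that point, then it has at least $m(q-1)$ members.

This gives a second short route to Theorem~\ref{thm:worst}. Let the hider
answer \no whenever some remaining candidate lies outside the subspace asked
about. A hit then never eliminates a candidate. When only one point $v$ is
left, the missed subspaces must cover all the others. Enlarge each of them to
a hyperplane avoiding $v$, and regard one of these as the hyperplane at
infinity. The rest cover an affine space of dimension $n-1$ except for $v$, so
there are at least $(q-1)(n-1)$ of them.

That argument follows a single play of the game, and it produces a single
expensive secret. It leaves open the possibility that nearly all other secrets
are cheap, so it says little about a seeker who randomizes.
Theorem~\ref{thm:opt} compares all plays at once, and the worst-case bound is
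just its last nontrivial case, $d=D-1$.

\section{Locks and keys.}
\label{sec:keys}

A door has $n$ locks, and we hold a ring of $K\ge n$ unlabeled keys. Each lock
is opened by exactly one key, and different locks have different keys. A
\emph{trial} puts one key in one lock, and we must open every lock.
Marchal~\cite{Marchal} compares three strategies for this problem. The obvious
strategy works \emph{lock by lock}, trying in turn the keys that have not yet
opened anything. Proposition~\ref{prop:indep} shows that it cannot be beaten.

\begin{theorem}
Suppose that all assignments of keys to locks are equally likely. For every
$t$, working lock by lock maximizes the probability of opening the door within
$t$ trials. The least possible expected number of trials is $n(2K-n+3)/4$.
\end{theorem}

\begin{proof}
Working lock by lock, we fail $a_i$ times on lock $i$, where
$0\le a_i\le K-i$. Each such sequence $(a_1,\dots,a_n)$ arises from exactly
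one assignment, and it costs $n+\sum a_i$ trials. The average is
$n+\sum_i(K-i)/2=n(2K-n+3)/4$. As in Theorem~\ref{thm:random}, it remains to
show that a deterministic strategy succeeds within $n+d$ trials on at most as
many assignments as there are such sequences with $\sum a_i\le d$.

Number the keys $1,\dots,K$. Encode the assignment in which key $k_i$ opens
lock $i$ by $(1,k_1,\dots,k_n)\in\mathbb{Q}^{n+1}$, with coordinates
$x_0,\dots,x_n$, and let $X$ be the set of these vectors. Trying key $k$ in
lock $i$ asks about the subspace $x_i=kx_0$. A strategy that opens the door
within $n+d$ trials has found the assignment with at most $d$ misses. By
Proposition~\ref{prop:indep}, it does so for at most $\dim V_d(X)$
assignments. Since $x_0=1$ on $X$, the elements of $V_d(X)$ are given by the
polynomials in $x_1,\dots,x_n$ of degree at most $d$.

We bound the dimension by the familiar reduction that leads to the Artin
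monomials. Put
\[
  g_1(T)=\prod_{k=1}^K(T-k),\qquad
  g_{i+1}(T)=\frac{g_i(T)-g_i(x_i)}{T-x_i}.
\]
By induction, $g_i$ is a polynomial in $T,x_1,\dots,x_{i-1}$ of total degree
$K-i+1$, and it is monic of that degree in $T$. Also by induction, at a vector
of $X$ it becomes the product of $T-k$ over the keys $k$ other than
$k_1,\dots,k_{i-1}$. Hence $g_i(x_i)$ vanishes on $X$. This lets us replace
$x_i^{K-i+1}$ by a polynomial in $x_1,\dots,x_i$ of smaller degree in $x_i$
and no larger total degree. Do this as often as possible for $i=n$, then for
$i=n-1$, and so on. We find that $V_d(X)$ is spanned by the monomials
$x_1^{a_1}\cdots x_n^{a_n}$ with $a_i\le K-i$ and $\sum a_i\le d$, as
required.
\end{proof}

\section{Further work.}
\label{sec:open}

We have not determined $R(n,q)$ exactly. The expected number of misses is
settled, but a seeker might be able to save a few hits. For fixed $q$, what is
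the true cost per dimension?

We also leave open the nonadaptive game, in which all questions are chosen in
advance. H\'eger, Patk\'os, and Tak\'ats~\cite{HPT} showed that $2nq$
questions suffice, and that $(1-o(1))(n-1)q$ are needed as $q\to\infty$.
Theorem~\ref{thm:worst} sharpens the lower bound to $(q-1)(n-1)+1$ for every
$q$, but a factor of about two remains.

Finally, Proposition~\ref{prop:indep} applies to every finite set of vectors.
For projective space and for the ring of keys, one strategy meets its bound
for all $d$ simultaneously. It would be pleasant to have a description of all
the sets with this property.

\end{document}
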